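# A short proof of Mikami's theorem on the tropical cohomology of smooth varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikami proved that the tropical cohomology of a smooth variety over a trivially valued field is the Zariski cohomology of its sheaves of tropical Milnor $K$-groups. We give a short proof, valid over every field. The main difficulty is homotopy invariance, and we obtain it from one observation. On the unit disc over an algebraically closed valued field, the coefficient sheaf is built from a constant sheaf by adding constant sheaves on half-open intervals, and these have no cohomology.

## 1. Introduction

Let $K$ be any field, with the trivial valuation. A *variety* is a separated $K$-scheme of finite type. The Berkovich space $X^{\mathrm{an}}$ of a variety $X$ carries sheaves $\mathcal F^p$ of $\mathbb Q$-vector spaces, and its tropical cohomology is
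$$H^{p,q}_{\mathrm{Trop}}(X;\mathbb Q)=H^q(X^{\mathrm{an}},\mathcal F^p).$$
This theory is due to Itenberg–Katzarkov–Mikhalkin–Zharkov [IKMZ] for tropical varieties and to Jell [J2] for algebraic varieties. Let $\pi:X^{\mathrm{an}}\to X$ be the support map, and let $\mathcal K^p_T$ be the Zariski sheaf of tropical Milnor $K$-groups. The definitions are recalled in §2.

**Theorem** (Mikami [Mik, Theorems 1.1 and 8.4]). *Let $X$ be a smooth variety over $K$ and let $p\ge 0$.*

1. *There is a canonical isomorphism $\pi_*\mathcal F^p\cong\mathcal K^p_T$, and $R^q\pi_*\mathcal F^p=0$ for $q>0$.*
2. *$H^{p,q}_{\mathrm{Trop}}(X;\mathbb Q)\cong H^q(X_{\mathrm{Zar}},\mathcal K^p_T)$ for all $q\ge0$.*
3. *$H^{p,p}_{\mathrm{Trop}}(X;\mathbb Q)\cong \mathrm{CH}^p(X)\otimes\mathbb Q$.*

### Previous work

Liu [Li] constructed a tropical cycle class map using Milnor $K$-theory. Curves were treated by Jell–Wanner [JW] and Jell [J1], and Amini–Piquerez [AP] proved an analogue for compactified fans. To my knowledge, Mikami's is the only earlier proof of the theorem. It reduces the theorem to étale excision and $\mathbb A^1$-invariance, and its main part is the proof of $\mathbb A^1$-invariance.

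### What is new

We keep this reduction and prove its ingredients differently. No result of [Mik] is assumed.

| Step | In [Mik] | Here |
|---|---|---|
| $\mathbb A^1$-invariance | §§9–10: the adic line over non-closed fields, toric schemes over valuation rings, an auxiliary resolution, cycle modules, two inductions on degree | Galois averaging (Lemma 3) and one filtration (Proposition 4) |
| Finite ground fields | §11: corestriction maps, using norms for semi-local rings | The same Lemma 3 |
| Stalks of $\mathcal F^p$ | §§4, 5, 7.1: limits of fans, tropicalizations of adic spaces | A direct argument (Lemma 2) |
| Passage to Zariski cohomology | §8: the Bloch–Ogus–Gabber theorem, the coniveau spectral sequence, local cohomology in every codimension | A linear projection (§4) and cohomology on a point and on an interval (§5) |

Several ideas are borrowed. The statement of Lemma 2 is Mikami's, as is the plan of working fibrewise on the compact space $X^\circ$ (Thuillier's $X^\beth$ [Th]). The filtration in Proposition 4 is modelled on Milnor's computation of $K^M_*(k(T))$ [Mil]. Testing invariance under the disc over algebraically closed fields also occurs in Scholze's work [Sc, §5]. Lemma 6 and Proposition 7 follow Gabber's method [Ga, CHK]. We need only an easy case of his presentation lemma, and we prove it.

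### Standard facts used

**(A) Sheaves on locally compact Hausdorff spaces** [Iv]. We use proper base change, the long exact sequence of a closed subset, and homotopy invariance for constant coefficients. In particular, a constant sheaf on a half-open interval has $H^*_c=0$. Also, a sheaf has $H^*_c=0$ if its restrictions to all fibres of some continuous map do. On a compact space, cohomology commutes with filtered colimits of sheaves, and it turns filtered intersections of closed subsets into colimits.

**(B) Valuations** [EP]. Valuations extend to field extensions. In a normal algebraic extension all extensions of a valuation are conjugate, and the decomposition field is immediate, meaning that it has the same value group and residue field as the base. Complete real-valued fields are henselian.

**(C) Tropicalization** [Gu], [Te, Proposition 2.3]. For a closed subvariety $Y\subset\mathbb G_m^r$, the image $\operatorname{Trop}Y$ of $Y^{\mathrm{an}}$ in $\mathbb R^r$ is the support of a rational fan. The closure of $Y$ in the toric variety of any such fan is proper.

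**(D) Norms in Milnor $K$-theory** (Bass–Tate and Kato; see [Ro, Theorem 1.4 and rule R1c]). A finite extension $E/L$ has a norm $N:K^M_p(E)\to K^M_p(L)$. If $L'/L$ is finite and normal and contains $E$, then the image of $N\alpha$ in $K^M_p(L')$ is $[E:L]_{\mathrm{insep}}\sum_\sigma\sigma\alpha$. The sum is over the $L$-embeddings $\sigma:E\to L'$.

Rost's theory of cycle modules is used only to deduce part 3 from part 2.

## 2. The sheaves $\mathcal F^p$

### 2.1. Definitions

All fields contain $K$. All valuations are additive and trivial on $K$. A *valued field* carries a real valuation, which may be trivial and need not be complete.

For a $K$-algebra $A$, let $\operatorname{Val}(A)$ be the set of pairs $y=(x,v)$, where $x\in\operatorname{Spec}A$ and $v$ is a real valuation of $k(x)$. Write $k(y)$ for the valued field $(k(x),v)$. We view $y$ as a map $A\to\mathbb R\cup\{\infty\}$ and use the topology of pointwise convergence. By Tychonoff's theorem, a closed subset on which each $a\in A$ is bounded below is compact. Gluing the spaces $\operatorname{Val}(\mathcal O(U))$ gives $X^{\mathrm{an}}$, and $\pi(x,v)=x$.

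A *chart* at $y=(x,v)\in X^{\mathrm{an}}$ is a closed immersion $U\to\mathbb A^n$ of a Zariski neighbourhood of $x$. Let $f=(f_1,\dots,f_r)$ be the coordinates that do not vanish at $x$. Let $Y\subset\mathbb G_m^r$ be the intersection of $U$ with the torus orbit through $x$. Regard $\omega\in\Lambda^p\mathbb Q^r$ as a constant form on $\mathbb R^r$, and call it *null* if it vanishes on every cone of $\operatorname{Trop}Y$ that contains $v(f)$.

The tropicalization of the chart carries the sheaf of [IKMZ], whose stalk at the image of $y$ is $\Lambda^p\mathbb Q^r$ modulo null forms. The sheaf $\mathcal F^p$ is obtained by pulling these sheaves back and passing to the limit over charts. Thus
$$\mathcal F^p_y=\varinjlim_{\text{charts}}\ \Lambda^p\mathbb Q^r/(\text{null forms}).$$
Units $a_1,\dots,a_p$ on an open set $U$ define a section $\{a_1,\dots,a_p\}$ over $U^{\mathrm{an}}$. In a chart that has them among its coordinates, it is the wedge product of the corresponding coordinate forms.

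*Remark.* In [J2, Mik], tropical cohomology is defined by a complex $\mathcal C^{p,\bullet}$ of sheaves of tropical cochains. This gives the same groups. The complex resolves $\mathcal F^p$ because it does so on each chart [JSS, Proposition 3.15]. Its terms are fine sheaves on a paracompact space: cup product makes them modules over $\mathcal C^{0,0}$, which contains the characteristic function of the preimage of any compact subset of a tropicalized chart.

For a finite family $f=(f_1,\dots,f_r)$ of nonzero elements of a field $L$, put
$$Y_f=\operatorname{Spec}K[f_1^{\pm1},\dots,f_r^{\pm1}]\subset\mathbb G_m^r .$$
The *tropical Milnor $K$-group* $K^p_T(L)$ is the direct limit, over all $f$, of $\Lambda^p\mathbb Q^r$ modulo the forms that vanish on every cone of $\operatorname{Trop}Y_f$. For $X$ smooth and connected with function field $L$, and $U\subset X$ open and nonempty,
$$\mathcal K^p_T(U)=\bigcap_{x\in U^{(1)}}\ker\big(\partial_x:K^p_T(L)\to K^{p-1}_T(k(x))\big).$$
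Here $U^{(1)}$ is the set of points of codimension one, and $\partial_x$ is induced by Milnor's residue map. We check below that it is well defined. For disconnected $X$ one works on each component.

### 2.2. Symbols and stalks

Let $(L,v)$ be a valued field. A *refinement* of $v$ is a valuation $w:L^\times\to\Gamma_w$ of any rank with $\mathcal O_w\subset\mathcal O_v$. Equivalently, $v(a)>0$ implies $w(a)>0$. The refinements are the composites of $v$ with the valuations of its residue field.

Each refinement induces an algebra homomorphism
$$w:\Lambda^*(L^\times\otimes\mathbb Q)\to\Lambda^*(\Gamma_w\otimes\mathbb Q),$$
where all exterior powers are over $\mathbb Q$. Define the graded algebra
$$F^*(L,v)=\Lambda^*(L^\times\otimes\mathbb Q)\Big/\bigcap_{w\text{ refines }v}\ker w .$$
Write $\{a_1,\dots,a_p\}$ for the class of $a_1\wedge\dots\wedge a_p$. We omit $v$ when it is clear, write $0$ for the trivial valuation, and put $F^{-1}=0$.

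**Lemma 1.**

(a) *We have $\{1+\epsilon\}=0$ if $v(\epsilon)>0$, and $\{a,1-a\}=0$ for $a\ne0,1$. In particular $F^*(L)$ is a quotient of $K^M_*(L)\otimes\mathbb Q$.*

(b) *An extension $L'/L$ of valued fields induces an injection $F^p(L)\to F^p(L')$. It is bijective if the extension is immediate or purely inseparable.*

(c) *If $L'/L$ is normal algebraic, and $\Delta$ is its group of valuation-preserving automorphisms, then $F^p(L')^\Delta=F^p(L)$.*

(d) *Let $v$ be discrete, with uniformizer $t$ and residue field $\kappa$. There is an isomorphism*
$$F^p(L,v)\cong F^p(\kappa,0)\oplus F^{p-1}(\kappa,0),\qquad \alpha_0+\{t\}\alpha_1\mapsto(\bar\alpha_0,\bar\alpha_1),$$
*where $\alpha_0,\alpha_1$ are combinations of symbols of units of $\mathcal O_v$.*

*Proof.* (a) Every refinement has $w(1+\epsilon)=0$. The values $w(a)$ and $w(1-a)$ are equal unless one of them is zero.

(b) Refinements restrict to refinements, so the map exists. They also extend to refinements, by extending valuations of the residue field, so the map is injective. In the two special cases, every element of $L'^\times$ has a power of the form $a(1+\epsilon)$ with $a\in L^\times$ and $\epsilon$ of positive valuation. This gives surjectivity.

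(c) The field $E=L'^\Delta$ is purely inseparable over the decomposition field, so $F^p(E)=F^p(L)$ by (b). An invariant class $\alpha$ lifts to some $\tilde\alpha\in K^M_p(E')\otimes\mathbb Q$, with $E'\subset L'$ finite Galois over $E$. By (D), $[E':E]\alpha$ is the image of $N\tilde\alpha$. Hence $\alpha\in F^p(E)$.

(d) If $w$ is the composite of $v$ and $\bar w$, then $\Gamma_w=\Gamma_{\bar w}\oplus\mathbb Z\,w(t)$ and
$$w(\alpha_0+\{t\}\alpha_1)=\bar w(\bar\alpha_0)+w(t)\wedge\bar w(\bar\alpha_1).$$
This vanishes if and only if $\bar w(\bar\alpha_0)$ and $\bar w(\bar\alpha_1)$ both vanish. ∎

**Lemma 2.** *We have $\mathcal F^p_y=F^p(k(y))$ for $y\in X^{\mathrm{an}}$, and $K^p_T(L)=F^p(L,0)$.*

*Proof.* Let $y=(x,v)$ and $L=k(x)$. After refining a chart, its coordinates include generators of the ideal of $\overline{\{x\}}$ and lifts of any given finite subset of $L^\times$. For such a chart, $Y=Y_f$.

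The map $m\mapsto f^m$ sends a form $\omega$ to an element $\omega(f)\in\Lambda^p(L^\times\otimes\mathbb Q)$. If $\omega(f)=0$, then $\omega$ is null, because every multiplicative relation among the $f_i$ is orthogonal to $\operatorname{Trop}Y_f$. Hence $\mathcal F^p_y$ is the quotient of $\Lambda^p(L^\times\otimes\mathbb Q)$ by the elements $\omega(f)$ with $\omega$ null. For $v=0$ this quotient is $K^p_T(L)$. We must show that these elements are exactly those killed by all refinements.

Let $\omega$ be null and let $w$ refine $v$. By (C) and the valuative criterion of properness, there is a cone $\sigma$ of $\operatorname{Trop}Y_f$ with $w(f^m)\ge0$ for all integral $m\in\sigma^\vee$. Then $v(f^m)\ge0$ for these $m$, so $v(f)\in\sigma$. Thus $\omega$ vanishes on $\sigma$, which means that it lies in the ideal generated by $\sigma^\perp$. Since $w(f^m)=0$ for $m\in\sigma^\perp$, we get $w(\omega(f))=0$.

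Conversely, suppose that $\alpha=\sum_jc_j\,a_{j1}\wedge\dots\wedge a_{jp}$ is nonzero in the quotient. Let $S\subset L^\times$ be any finite set containing all the $a_{ji}$. The form given by this expression is nonzero on some cone $\sigma$ of $\operatorname{Trop}Y_S$ containing $v(S)$.

Choose $\xi\in\sigma$ outside all rational hyperplanes that do not contain $\sigma$. Choose it so close to $v(S)$ that $\xi_s>0$ whenever $v(s)>0$. Lift it to a point $u_S\in Y_S^{\mathrm{an}}$. Since $\xi$ embeds $\mathbb Q^S/\sigma^\perp$ into $\mathbb R$,
$$\sum_jc_j\,u_S(a_{j1})\wedge\dots\wedge u_S(a_{jp})\ne0\quad\text{in }\Lambda^p_{\mathbb Q}\mathbb R.\tag{1}$$

Take an ultrafilter $\mathcal U$ on the set of all such $S$ that contains every set $\{S:S\supset S_0\}$. Then $w(a)=(u_S(a))_{S\ni a}$ is a valuation of $L$ with values in the ultrapower $\mathbb R^{\mathcal U}$. It refines $v$ by the choice of $\xi$. By (1), the natural map $\Lambda^p(\mathbb R^{\mathcal U})\to(\Lambda^p\mathbb R)^{\mathcal U}$ sends $w(\alpha)$ to a nonzero element. So $w(\alpha)\ne0$. ∎

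In particular $\partial_x$ is well defined. It is the quotient map $F^p(L,0)\to F^p(L,\operatorname{ord}_x)$ followed by the second projection in Lemma 1(d).

Lemma 2 gives the only description of the sheaf that we use from now on.

> A section of $\mathcal F^p$ is a family of elements $s_y\in F^p(k(y))$ that is locally a rational combination of symbols of non-vanishing regular functions.

We take this as the definition of $\mathcal F^p$ on $\operatorname{Val}(A)$ for an arbitrary $K$-algebra $A$. The stalk at $y$ is still $F^p(k(y))$. Indeed, suppose a combination of symbols vanishes in $F^p(k(y))$. It is defined over a finitely generated subalgebra $A_0$. It vanishes at the image of $y$ in $\operatorname{Val}(A_0)$ by Lemma 1(b), and so it vanishes nearby by Lemma 2.

This description is functorial in $A$. It is invariant under the scalings $y\mapsto sy$ with $s>0$, which do not change the refinements. For algebras over an algebraic closure $\bar K$, it is the same whether the ground field is $K$ or $\bar K$. We also write $\mathcal F^p$ for the restriction to any subspace.

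### 2.3. Galois averaging

**Lemma 3.** *Let $k\supset K$ be a field, $A$ a $k$-algebra, and $\rho:\operatorname{Val}(A\otimes_k\bar k)\to\operatorname{Val}(A)$ the restriction map. For every locally compact $B\subset\operatorname{Val}(A)$, the map*
$$H^*_c(B,\mathcal F^p)\to H^*_c(\rho^{-1}B,\mathcal F^p)$$
*is injective.*

*Proof.* Since $A\otimes_k\bar k$ is integral over $A$, preimages of compact sets are compact. Put $G=\operatorname{Aut}(\bar k/k)$.

The field $k(y')$ of a point $y'$ over $y$ is a compositum $k(y)\bar k$, which is normal over $k(y)$. By (B), any two of these are isomorphic as valued extensions of $k(y)$. Every such isomorphism, and in particular every automorphism, is induced by an element of $G$. So the fibres of $\rho$ are $G$-orbits, hence profinite. Proper base change gives
$$H^*_c(\rho^{-1}B,\mathcal F^p)=H^*_c(B,\rho_*\mathcal F^p).$$

A $G$-invariant section over the fibre $\rho^{-1}(y)$ is determined by its value at one point, and this value lies in $F^p(k(y))$ by Lemma 1(c). Thus $\mathcal F^p=(\rho_*\mathcal F^p)^G$ on $B$.

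A section over the preimage of a compact set is described by finitely many symbols and inequalities. These are defined over a finite extension of $k$, so the section is fixed by an open subgroup of $G$. Averaging over $G$ therefore defines a retraction of sheaves $\rho_*\mathcal F^p\to\mathcal F^p$. ∎

## 3. The disc

For a valued field $(k,v)$, the closed unit disc is the compact space
$$D_k=\{y\in\operatorname{Val}(k[T]):\ y|_k=v,\ y(T)\ge0\}.$$
For $a\in\mathcal O_v$ and $0\le r\le\infty$, it contains the point
$$\zeta_{a,r}:\ \sum_i c_i(T-a)^i\longmapsto\min_i\,\big(v(c_i)+ir\big),$$
where $0\cdot\infty=0$. The map $r\mapsto\zeta_{a,r}$ embeds $[0,\infty]$ in $D_k$. We write $a$ for the endpoint $\zeta_{a,\infty}$.

**Proposition 4.** *For every valued field $k$, we have $H^*_c(D_k\setminus\{0\},\mathcal F^p)=0$.*

*Proof.* The preimage of $D_k\setminus\{0\}$ in $\operatorname{Val}(\bar k[T])$ maps to the compact space of extensions of $v$ to $\bar k$. The fibres are the corresponding punctured discs over $\bar k$. By (A) and Lemma 3, we may therefore assume that $k$ is algebraically closed. Write $D=D_k$.

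*Step 1: a filtration.* For a finite set $S\subset\mathcal O_v$, let $\mathcal G_S\subset\mathcal F^p$ be the subsheaf generated by

- the global sections coming from $F^p(k)$, and
- the sections $\{T-a\}\beta$ over $D\setminus\{a\}$, for $a\in S$ and $\beta\in F^{p-1}(k)$.

By Lemma 1(b), $\mathcal G_\emptyset$ is the constant sheaf $F^p(k)$.

The union of the $\mathcal G_S$ is $\mathcal F^p$. This is clear at points with $k(y)=k$. At the other points $k(y)=k(T)$, and the algebra $F^*(k(y))$ is generated by $F^*(k)$ and the elements $\{T-a\}$. If $v(a)<0$, then $\{T-a\}=\{a\}$. A product of two generators $\{T-a\}$ can always be shortened, because $\{T-a\}^2=0$ and, for $a\neq b$,
$$\big(\{T-a\}-\{b-a\}\big)\big(\{T-b\}-\{a-b\}\big)=\Big\{\frac{T-a}{b-a},\ 1-\frac{T-a}{b-a}\Big\}=0 .$$

*Step 2: the graded pieces.* Let $a\in\mathcal O_v\setminus S$. Put $r_0=\max_{b\in S}v(a-b)$, or $r_0=0$ if $S$ is empty. We claim that $\mathcal Q=\mathcal G_{S\cup\{a\}}/\mathcal G_S$ is the constant sheaf $F^{p-1}(k)$ on the half-open interval
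$$I=\{\zeta_{a,r}:\ r_0\le r<\infty\},$$
extended by zero.

The stalk $\mathcal Q_a$ is zero. On $D\setminus\{a\}$, the rule $\beta\mapsto\{T-a\}\beta$ maps the constant sheaf $F^{p-1}(k)$ onto $\mathcal Q$. Let $y\ne a$ and put $r=y(T-a)$. There are three cases.

*Case $y\ne\zeta_{a,r}$.* The two points differ on some $T-b$, so $y(T-b)\neq\min(r,v(a-b))$. This forces $y(T-b)>r=v(a-b)$. By Lemma 1(a), $\{T-a\}=\{b-a\}$ at $y$. So $\mathcal Q_y=0$.

*Case $y=\zeta_{a,r}$ with $r<r_0$.* Some $b\in S$ has $v(a-b)>r$. Then $\{T-a\}=\{T-b\}$ at $y$, and again $\mathcal Q_y=0$.

*Case $y\in I$.* Suppose that $\{T-a\}\beta\in\mathcal G_{S,y}$. We must show that $\beta=0$. Let $w$ be any refinement of $v$ on $k$. Define
$$\tilde w\Big(\sum_i c_i(T-a)^i\Big)=\min_i\big(v(c_i)+ir,\ i,\ w(c_i)\big)\in\mathbb R\times\mathbb Z\times\Gamma_w,$$
using the lexicographic order. On $k$ this is a valuation equivalent to $w$, and $\tilde w$ is its Gauss extension with $\tilde w(T-a)=(r,1,0)$. The first coordinate of $\tilde w$ is $y$, so $\tilde w$ refines $y$.

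For $b\in S$ we have $v(a-b)\le r$, hence $\tilde w(T-b)=\tilde w(a-b)$. So $\tilde w$ maps $\mathcal G_{S,y}$ into $\Lambda^pC$, where $C=(\mathbb R\times0\times\Gamma_w)\otimes\mathbb Q$. On the other hand,
$$\tilde w(\{T-a\}\beta)=(r,1,0)\wedge\tilde w(\beta),\qquad\tilde w(\beta)\in\Lambda^{p-1}C .$$
Since $(r,1,0)\notin C$, we get $\tilde w(\beta)=0$, hence $w(\beta)=0$. As $w$ was arbitrary, $\beta=0$. This proves the claim.

*Step 3: conclusion.* By Step 2 and (A),
$$H^*(D,\mathcal Q)=H^*_c(I,F^{p-1}(k))=0 .$$
By induction on $|S|$ and passage to the colimit, the inclusion $\mathcal G_\emptyset\subset\mathcal F^p$ is an isomorphism on cohomology.

The disc is contractible. A contraction is given by $y_t(T-a)=\min(y(T-a),t)$ for $t\in[0,\infty]$. Explicitly, $y_t=\zeta_{b,t}$ if $y(T-b)\ge t$ for some $b$, and $y_t=y$ otherwise.

So $H^*(D,\mathcal F^p)$ is $F^p(k)$ in degree zero, and it restricts isomorphically to the stalk at $0$. The long exact sequence of $\{0\}\subset D$ finishes the proof. ∎

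## 4. Cohomology with supports

Fix $p$. For an affine variety $U$, let $U^\circ$ be the compact set of points $y\in U^{\mathrm{an}}$ with $y\ge0$ on $\mathcal O(U)$. Such a point has a *centre* in $U$, namely the prime ideal $\{y>0\}$.

For any variety $X$, let $X^\circ$ be the set of points that have a centre in $X$. It is the union of the $U^\circ$ over a finite affine cover, so it is compact. For a closed subset $Z\subset X$, let
$$]Z[\ =X^\circ\setminus(X\setminus Z)^\circ$$
be the open subset of $X^\circ$ of points with centre in $Z$. Put
$$h^q_Z(X)=H^q_c(\,]Z[\,,\mathcal F^p),\qquad h^q(X)=H^q(X^\circ,\mathcal F^p).$$
The first group is the relative cohomology of the compact pair $(X^\circ,(X\setminus Z)^\circ)$. So there is a long exact sequence
$$\cdots\to h^q_Z(X)\to h^q(X)\to h^q(X\setminus Z)\to h^{q+1}_Z(X)\to\cdots.\tag{2}$$
A morphism $g:X'\to X$ with $g^{-1}Z\subset Z'$ induces maps $h^*_Z(X)\to h^*_{Z'}(X')$ compatible with (2).

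**Lemma 5.**

(a) *For a closed subset $W$ of a variety $V$, pullback $h^*_W(V)\to h^*_{\mathbb A^1_W}(\mathbb A^1_V)$ is an isomorphism. Hence pullback along any section of $\mathbb A^1_V\to V$ is its inverse.*

(b) *If $g:X'\to X$ is étale and $Z'=g^{-1}Z\to Z$ is an isomorphism, then $h^*_Z(X)\cong h^*_{Z'}(X')$.*

(c) *If $U$ is affine, restriction $H^*(U^{\mathrm{an}},\mathcal F^p)\to h^*(U)$ is an isomorphism.*

*Proof.* (a) The fibre of $]\mathbb A^1_W[\ \to\ ]W[$ over $y$ is $D_{k(y)}$, with its sheaf $\mathcal F^p$. By Proposition 4 and (A), the complement of the zero section has $H^*_c=0$. So restriction to the zero section is an isomorphism, and it is a left inverse of the pullback.

(b) Let $y\in\ ]Z[$, and let $R$ be the valuation ring of the completion $\widehat{k(y)}$. The map $\operatorname{Spec}R\to X$ sends the closed point into $Z$. Since $R$ is henselian, this map lifts uniquely to $X'$. The lift gives a point $y'\in\ ]Z'[$ over $y$ with $k(y)\subset k(y')\subset\widehat{k(y)}$.

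Any point $y''\in\ ]Z'[$ over $y$ equals $y'$, by the same uniqueness applied to the valuation ring of $\widehat{k(y'')}$. So $]Z'[\ \to\ ]Z[$ is bijective. It is proper, being a base change of $X'^\circ\to X^\circ$, so it is a homeomorphism. It identifies the stalks of $\mathcal F^p$ by Lemma 1(b), since $k(y')/k(y)$ is immediate.

(c) Choose generators $f_1,\dots,f_n$ of $\mathcal O(U)$ and put $\lambda(y)=\max(0,-y(f_1),\dots,-y(f_n))$. The map $\lambda:U^{\mathrm{an}}\to[0,\infty)$ is proper, and $\lambda^{-1}(0)=U^\circ$.

Scaling identifies $\lambda^{-1}(0,\infty)$ with $\lambda^{-1}(1)\times(0,\infty)$, and it identifies $\mathcal F^p$ with a pullback from the first factor. So each $R^i\lambda_*\mathcal F^p$ is constant on $(0,\infty)$. The pair $([0,\infty),\{0\})$ has no cohomology with constant coefficients. Hence the cohomology of $R^i\lambda_*\mathcal F^p$ is its stalk at $0$, placed in degree zero. That stalk is $h^i(U)$, and the Leray spectral sequence gives the claim. ∎

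Smoothness enters through the following case of Gabber's presentation lemma.

**Lemma 6.** *Let $K$ be algebraically closed and let $X$ be smooth and affine of pure dimension $d\ge1$. Let $Z\subset X$ be closed with $\dim Z<d$, and let $P\subset Z$ be a finite set of closed points. Then there are open sets $U\supset P$ in $X$ and $V\subset\mathbb A^{d-1}$, an étale map $\varphi:U\to\mathbb A^1_V$, and a closed subscheme $Z_1\subset\mathbb A^1_V$ finite over $V$, such that $\varphi^{-1}Z_1=Z\cap U$ maps isomorphically onto $Z_1$.*

*Proof.* Embed $X$ in $\mathbb A^N$ and take a general linear map $\psi:\mathbb A^N\to\mathbb A^{d-1}$. It is finite on $Z$ by Noether normalization, and it is surjective on $T_xX$ for each $x\in P$.

It is also surjective on $T_zX$ for each $z$ in the finite set $Q=Z\cap\psi^{-1}\psi(P)$. To see this, fix $x\in P$ and $z\in Z\setminus\{x\}$. The condition $\psi(z-x)=0$ defines a linear space of maps of codimension $d-1$. Inside it, non-surjectivity on $T_zX$ is a proper closed condition, because the image of $T_zX$ in $K^N/K(z-x)$ has dimension at least $d-1$. So the bad maps for a given $z$ have codimension at least $d>\dim Z$. A general $\psi$ is therefore good for all $z$.

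By the Chinese remainder theorem, choose $t\in\mathcal O(X)$ that takes distinct values on $Q$ and has $dt\ne0$ on $T_zX\cap\ker\psi$ for each $z\in Q$. Then $\varphi=(\psi,t)$ is étale at $Q$ and injective on $Q$. So it is a closed immersion on the fibres of $Z$ over $\psi(P)$.

Since $\psi|_Z$ is finite, Nakayama's lemma gives an open $V\supset\psi(P)$ such that $Z_V=Z\cap\psi^{-1}V\to\mathbb A^1_V$ is a closed immersion. After shrinking $V$, the set $Z_V$ lies in the étale locus $U_0$ of $\varphi$ on $X\cap\psi^{-1}V$. Let $Z_1=\varphi(Z_V)$. Then $Z_V$ is a section of the étale map $U_0\cap\varphi^{-1}Z_1\to Z_1$, so it is open and closed in $U_0\cap\varphi^{-1}Z_1$. Remove the rest of $U_0\cap\varphi^{-1}Z_1$ from $U_0$ to obtain $U$. ∎

**Proposition 7.** *Let $K$ be arbitrary and let $X$ be smooth and affine of pure dimension $d$. Let $Z\subset X$ be closed with $\dim Z<d$, and let $x\in Z$ be a closed point. Then there are an affine neighbourhood $U$ of $x$ and a closed set $Z'\supset Z$ with $\dim Z'\le\dim Z+1$ such that*
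$$h^*_Z(X)\to h^*_{Z'\cap U}(U)$$
*is zero.*

*Proof.* A bar denotes base change to $\bar K$. Apply Lemma 6 to $\bar X$, $\bar Z$ and the finite set of points over $x$. This gives $\varphi:U_1\to\mathbb A^1_V$ and $Z_1$. Let $W\subset V$ be the image of $Z_1$, and put $Z_2=\varphi^{-1}(\mathbb A^1_W)$. Then $\dim Z_2\le\dim Z+1$.

We claim that $h^*_{\bar Z}(\bar X)\to h^*_{Z_2}(U_1)$ is zero. Since $Z_1$ is finite over $V$, it is closed in $\mathbb P^1_V$. By Lemma 5(b), every class in $h^*_{\bar Z\cap U_1}(U_1)$ is the pullback of a class in $h^*_{Z_1}(\mathbb P^1_V)$. Let $e$ be the image of the latter in $h^*_{\mathbb P^1_W}(\mathbb P^1_V)$.

Since $Z_1$ misses the section $\infty$, we have $\infty^*e=0$. Lemma 5(a) on $\mathbb P^1_V\setminus0$ gives $1^*e=0$. Lemma 5(a) on $\mathbb P^1_V\setminus\infty$ then gives $e|_{\mathbb A^1_V}=0$. Pulling back along $\varphi$ proves the claim.

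The projection $\bar X\to X$ is integral, so it is closed and preserves dimensions of closed sets. Let $Z'$ be the union of $Z$ and the image of the closure of $Z_2$. Let $U$ be an affine neighbourhood of $x$ that misses the image of $\bar X\setminus U_1$. By the claim, the composite
$$h^*_Z(X)\to h^*_{Z'\cap U}(U)\to h^*_{\bar Z'\cap\bar U}(\bar U)$$
is zero. The second map is injective by Lemma 3. ∎

## 5. Proof of the theorem

We may assume that $X$ is connected, with generic point $\eta$ and function field $L$. Put $\mathcal H^q=R^q\pi_*\mathcal F^p$. By Lemma 5(c), this is the sheaf associated with $U\mapsto h^q(U)$ on affine open sets. By (A), its stalks are
$$\mathcal H^q_x=H^q(M_x,\mathcal F^p),\qquad M_x=\bigcap_{U\ni x}U^\circ=\{y\in\operatorname{Val}(\mathcal O_{X,x}):y\ge0\}.$$

### Parts 1 and 2

Part 1 is local, so we may assume that $X$ is affine.

*The generic point.* The space $M_\eta$ is a single point, the trivial valuation of $L$. So $\mathcal H^0_\eta=K^p_T(L)$, and $\mathcal H^q_\eta=0$ for $q>0$.

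Suppose that $c\in h^q(X)$ has zero germ at $\eta$. Then $c$ vanishes on $X\setminus Z$ for some closed $Z\ne X$, so it comes from $h^q_Z(X)$ by (2). By Proposition 7, it also vanishes near every closed point of $Z$. Thus $c$ is locally zero.

The same argument applies to every affine open subset of $X$. So $\mathcal H^q$ embeds in the constant sheaf $\mathcal H^q_\eta$. Hence $\mathcal H^q=0$ for $q>0$, and $\mathcal H^0$ is a subsheaf of the constant sheaf $K^p_T(L)$.

*Codimension one.* Let $x\in X^{(1)}$ and $\kappa=k(x)$. Then $M_x$ is the interval $\{s\cdot\operatorname{ord}_x:0\le s\le\infty\}$. By Lemmas 1(d) and 2, the sheaf $\mathcal F^p$ on it has the following form.

- On $0<s<\infty$ it is constant, with value $K^p_T(\kappa)\oplus K^{p-1}_T(\kappa)$.
- At $s=0$ its stalk is $K^p_T(L)$, which maps to the second summand by $\partial_x$.
- At $s=\infty$ its stalk is $K^p_T(\kappa)$. This is generated by symbols of units, and it maps isomorphically onto the first summand.

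A section over $M_x$ is a pair of germs at the two ends with the same image in the middle. So $\mathcal H^0_x=\ker\partial_x$. In particular $\mathcal H^0\subset\mathcal K^p_T$.

*Higher codimension.* Let $\alpha\in\mathcal K^p_T(X)$, and let $X\setminus Z$ be the largest open set on which $\alpha$ is a section of $\mathcal H^0$. By the two previous steps, $Z$ has codimension at least two.

Suppose that $Z$ contains a closed point $x$. Take $U$ and $Z'$ from Proposition 7. Then $Z'\ne X$, by the bound on its dimension. The element $\alpha$ gives a class in $h^0(X\setminus Z)$, whose boundary in $h^1_Z(X)$ vanishes in $h^1_{Z'\cap U}(U)$. By (2), its restriction to $U\setminus Z'$ extends to an element of $h^0(U)=\mathcal H^0(U)$. This element has generic germ $\alpha$, which contradicts $x\in Z$. So $Z$ is empty.

Applying this to every affine open subset gives $\mathcal H^0=\mathcal K^p_T$, which proves part 1. Part 2 follows from the Leray spectral sequence of $\pi$. ∎

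### Part 3

We use two results of Rost. First, Milnor $K$-theory is a cycle module over $K$ [Ro, Theorem 1.4 and Remark 2.4]. Second, for any cycle module $M_*$ and smooth $X$, the Zariski cohomology of the sheaf of unramified elements of $M_p$ is the cohomology of the complex with terms $\bigoplus_{x\in X^{(i)}}M_{p-i}(k(x))$ [Ro, Theorem 6.1 and Corollary 6.5].

The kernels of the surjections $K^M_*(L)\otimes\mathbb Q\to K^*_T(L)$ are ideals. They are stable under field extensions and residues by Lemma 1(b) and (d). They are also stable under norms. Indeed, let $E/L$ be finite and let $\alpha$ vanish in $K^p_T(E)$. By (D), $N\alpha$ vanishes in $K^p_T(L')$ for a normal closure $L'$ of $E/L$. By Lemma 1(b), it vanishes in $K^p_T(L)$.

So the quotient $K^*_T$ inherits the four operations of a cycle module, and with them all the axioms. Since $K^0_T=\mathbb Q$ and $K^1_T(k(x))$ is a quotient of $k(x)^\times\otimes\mathbb Q$, we obtain
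$$H^p(X_{\mathrm{Zar}},\mathcal K^p_T)=\operatorname{coker}\Big(\bigoplus_{x\in X^{(p-1)}}k(x)^\times\otimes\mathbb Q\xrightarrow{\ \mathrm{div}\ }\bigoplus_{x\in X^{(p)}}\mathbb Q\Big)=\mathrm{CH}^p(X)\otimes\mathbb Q .$$
Together with part 2, this proves part 3. ∎
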